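\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\I}{\mathrm{i}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Tb}{\mathbb{T}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\nb}{\overline{\nabla}}
\newcommand{\Ft}{\widetilde{F}}

\title{Unitary Matrices and Minimal Surfaces in Tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We settle a conjecture of Arnlind, Hoppe and Kontsevich on the
critical points of the action $N\sum_{i<j}\|[U_i,U_j]\|_2^2$ for unitary
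$N\times N$ matrices. As they predicted, bounded action forces the
commutators to be $O(1/N)$ in operator norm. The action then concentrates on
a stationary rectifiable surface in a torus. Contrary to their prediction,
the limits of critical values fill a half-line, even for irreducible
matrices. We also show that every non-degenerate embedded oriented minimal
surface of genus at least two is a limit of exact critical points.
\end{abstract}

\section*{Introduction}

When functions on a surface are replaced by matrices, and Poisson brackets by
commutators \cite{Hop82}, the variational problem for minimal surfaces becomes
finite-dimensional. For a map $x$ from a closed connected surface with area
form $\omega$ to the torus $\Tb^n=(\Rb/2\pi\Zb)^n$, one starts from the Schild
action $\int\omega\cdot\int\sum_{i<j}\{x_i,x_j\}^2\omega$, whose non-zero
critical values are squared areas of minimal surfaces. Substituting unitary
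$N\times N$ matrices $U_j$ for the functions $e^{\I x_j}$ gives
\[
 S(U_1,\dots,U_n)=N\sum_{i<j}\|[U_i,U_j]\|_2^2,
 \qquad \|A\|_2^2=\Tr A^\dagger A .
\]
This is the Eguchi--Kawai action \cite{EK82}. Its hermitian version is the
bosonic part of the IKKT model \cite{IKKT97}. Arnlind, Hoppe and Kontsevich
regard its critical points as quantum minimal surfaces, and they conjectured
\cite[Conjecture 6.2]{AHK19} that whenever $S$ has a finite limit along a
sequence of critical points with $N\to\infty$,
\begin{itemize}
\item[(I)] the limit is a combination, with positive integer coefficients, of
critical values of the Schild action;
\item[(II)] $\|[U_i,U_j]\|\le \mathrm{const}/N$ in operator norm.
\end{itemize}
Without the equations of motion, a bound on $S$ gives only $O(N^{-1/2})$
in (II).

Earlier work on quantum minimal surfaces has concentrated on examples. There
are the clock and shift matrices \cite{GO83} and other explicit
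finite-dimensional solutions \cite{AH10}, perturbative solutions for complex
curves \cite{CT98}, and infinite-dimensional solutions with a rotational
symmetry \cite{AHK19,CDHM25,FH25}. We know of no previous result on (I) or
(II) for general critical points, and of no construction of critical points
of $S$ converging to a given surface of higher genus.

Our counterexamples to (I) use a block form found in the paper \cite{ABHHS} of Arnlind, Bordemann, Hofer,
Hoppe and Shimada. They describe a surface by the matrices of its embedding
coordinates, and they observe that this remains meaningful when the surface
is singular. They solve their relations by arranging one matrix as a loop of
unitary blocks, so that a solution becomes a periodic motion of the joint
eigenvalues of two others. We use such loops, but allow several joint
eigenvalues in each block. These eigenvalues can collide, and the collisions
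produce singular surfaces that the Schild action does not see.

The main result is that (II) is true and (I) is false. We prove
$\|[U_i,U_j]\|\le C_nS/N$ at every critical point, and we show that for
$n\ge3$ every number in $[64\pi^2,\infty)$ is a limit of values of $S$ at
\emph{irreducible} critical points. Two statements take the place of (I):
limits of critical points are minimal surfaces in the sense of varifolds, and
non-degenerate embedded minimal surfaces are limits of critical points. We do
not treat the corresponding conjecture of \cite{AHK19} for spheres.

\medskip
\noindent The sections are arranged in the following way.
Section \ref{sec:eq} contains the classical and the matrix equations. In
Section \ref{sec:bound} we derive a monotonicity formula for matrices and
prove (II) (Theorem \ref{thm:bound}). The limit surface is identified in
Section \ref{sec:limit}.

In Section \ref{sec:loops} we construct the loops that disprove (I)
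(Theorem \ref{thm:loops}). Section \ref{sec:BT} corrects the
Berezin--Toeplitz quantization of a minimal surface to an exact critical
point (Theorem \ref{thm:exist}).

\section{The classical and the matrix equations}\label{sec:eq}

For an immersion $x:\Sigma\to\Tb^n$, write the induced area form as $J\omega$.
Then $J^2=\sum_{i<j}\{x_i,x_j\}^2$, and half the gradient of $\int J^2\omega$
is $-\sum_i\{x_i,\{x_i,x\}\}$. For every constant $J_0$,
\[
 \int J^2\omega=\int(J-J_0)^2\omega+2J_0\operatorname{Area}(x)-J_0^2\int\omega .
\]
Hence a minimal immersion with $J=J_0$ is critical, and the linearization of
$-\sum_i\{x_i,\{x_i,x\}\}$ at such an immersion is
\begin{equation}\label{eq:L}
 \mathcal La=J_0^2\big(-\operatorname{grad}\operatorname{div}a^\top
 +\mathcal Ja^\perp\big),
\end{equation}
where $\mathcal J$ is the Jacobi operator on normal fields.

As noted in \cite{AHK19}, the areas of closed minimal surfaces in $\Tb^n$ form
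a countable set. Indeed, for fixed genus and homotopy class they are critical
values of the energy of the harmonic map, which is a real-analytic function on
Teichm\"uller space. Thus (I) allows only countably many limits, however the
two actions are normalized.

On the matrix side, put $E=S/N$ and
\begin{gather*}
 P_{ij}=U_iU_jU_i^{-1}U_j^{-1},\qquad
 F_{ij}=\frac{P_{ij}-P_{ij}^{-1}}{2\I}=F_{ij}^\dagger=-F_{ji},\\
 \alpha_i(A)=U_iAU_i^{-1},\qquad \nabla_i=\alpha_i-1,\qquad
 \nb_i=\alpha_i^{-1}-1,\qquad \Delta=\sum_i\nb_i\nabla_i .
\end{gather*}
The operator $\nb_i$ is the adjoint of $\nabla_i$ for the trace inner product.
For $m\in\Zb^n$ we write $U^m=U_1^{m_1}\cdots U_n^{m_n}$.

\begin{proposition}\label{prop:var}
Let $A_1,\dots,A_n$ be hermitian. Along $U_j(s)=e^{\I sA_j}U_j$,
\begin{align}
 E'(0)&=2\sum_{i,j}\Tr(F_{ij}\nabla_iA_j)=2\sum_j\Tr(G_jA_j),
 \qquad G_j=\sum_i\nb_iF_{ij},\label{eq:first}\\
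 E''(0)&=2\sum_{i<j}\Tr\big((\nabla_iA_j-\nabla_jA_i)^2\re P_{ij}
 +\I c_{ij}F_{ij}\big),\label{eq:second}
\end{align}
where $c_{ij}=\sum_{p<q}[Y_p,Y_q]$ and
$(Y_1,\dots,Y_4)=(-\alpha_jA_i,-A_j,A_i,\alpha_iA_j)$.
\end{proposition}

\begin{proof}
We have $E=2\sum_{i<j}\re\Tr(1-P_{ij})$ and
$\Tr P_{ij}(s)=\Tr(e^{\I sY_1}\cdots e^{\I sY_4}P_{ij})$. The product of
exponentials is $1+\I sa-\frac12s^2(a^2+c_{ij})+O(s^3)$, with
$a=\sum Y_p=\nabla_iA_j-\nabla_jA_i$.
\end{proof}

\noindent We call $U$ a \emph{solution} if it is a critical point, that is, if
all $G_j$ vanish.

To keep track of error terms, let $\Gamma$ be the commutator subgroup of the
free group on the letters $U_j$, and let $\Rc$ be the augmentation ideal of
$\mathbb C\Gamma$. It contains $F_{ij}$, and
\begin{equation}\label{eq:PF}
 P_{ij}-1=\I F_{ij}-\tfrac12(P_{ij}-1)(P_{ij}^{-1}-1).
\end{equation}
The quotient $\Rc/\Rc^2=\Gamma^{\rm ab}\otimes\mathbb C$ is the space of cycles
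of the lattice graph $\Zb^n$. The $\alpha_i$ act on it as commuting
translations, and $\I F_{ij}$ is the boundary of a unit square. The translates
of the $F_{ij}$ therefore span $\Rc/\Rc^2$.

\begin{proposition}\label{prop:bochner}
There are $Q_{ij}\in\Rc^2$, depending only on $n$, such that
$\Delta F_{ij}=Q_{ij}$ for every solution.
\end{proposition}

\begin{proof}
The boundaries of the six faces of a cube add up to zero, so
$\nabla_lF_{ij}+\nabla_iF_{jl}+\nabla_jF_{li}\in\Rc^2$. Applying $\nb_l$ and
summing over $l$ gives $\Delta F_{ij}-\nabla_iG_j+\nabla_jG_i\in\Rc^2$.
\end{proof}

\section{The size of the commutators}\label{sec:bound}

In this section $U$ is a solution, and $\delta$ is a number with
$\max\|[U_i,U_j]\|\le\delta\le\delta_0$. The small constant $\delta_0$ and all
other constants depend only on $n$. Only finitely many elements of $\Rc$ will
occur, so each of them has norm at most $C\delta$.

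\subsection{Locality}

We first show that $F_{ij}$ is local on the scale $\sqrt\delta$. The argument
is a matrix form of Bernstein's gradient estimate.

\begin{lemma}\label{lem:grad}
For $B\in\Rc$ one has $\|[U_l,B]\|=\|\nabla_lB\|\le C\delta^{3/2}$.
\end{lemma}

\begin{proof}
Let $b=\max\|\nabla_lF_{ij}\|$. Modulo $\Rc^2$, the element $\nabla_lB$ is a
combination of translates of the $\nabla_lF_{ij}$. So
$\|\nabla_lB\|\le C(b+\delta^2)$, and it suffices to bound $b$. By the Leibniz
rule, $\|\nabla_lQ\|=\|\nb_lQ\|\le C\delta(b+\delta^2)$ for $Q\in\Rc^2$. In
\[
 \Delta\nabla_lF_{ij}=\nabla_lQ_{ij}+\sum_r\Big(\nb_r[\alpha_r,\alpha_l]F_{ij}
 +[\alpha_r^{-1},\alpha_l]\nabla_rF_{ij}\Big)
\]
we have $[\alpha_r,\alpha_l]F_{ij}\in\Rc^2$ and
$\|[\alpha_r^{-1},\alpha_l]\|\le2\delta$. Therefore
$\|\Delta\nabla_lF_{ij}\|\le C\delta(b+\delta^2)$.

Let $\psi$ be a unit eigenvector for the largest eigenvalue of
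$\Psi=\sum(\nabla_lF_{ij})^2+K\delta\sum F_{ij}^2$, and put
$y^2=\sum\|(\nabla_lF_{ij})\psi\|^2$. Then $b^2\le y^2+CK\delta^3$. Since
$\Delta=\sum(2-\alpha_l-\alpha_l^{-1})$, we have
$\langle\psi,(\Delta\Psi)\psi\rangle\ge0$. For hermitian $A$,
\[
 \Delta(A^2)=A\,\Delta A+(\Delta A)A-\sum_l\big((\nabla_lA)^2+(\nb_lA)^2\big).
\]
Together these give $K\delta y^2\le Cy\delta(b+\delta^2)+CK\delta^4$, whence
$y^2\le CK^{-2}(b+\delta^2)^2+C\delta^3$. A large constant $K$ now yields
$b^2\le C\delta^3$.
\end{proof}

For $x\in\Tb^n$ and $\delta\le t\le1$, define
\[
 V_j=e^{-\I x_j}U_j-1,\qquad H_x=\sum_jV_j^\dagger V_j,\qquad R=(H_x+t)^{-1}.
\]
The matrix $H_x$ plays the role of the squared distance from $x$. Put
\[
 \widetilde A=R^{1/2}AR^{1/2},\qquad |A|_t=\|\widetilde A\|_2,\qquad
 f_x(t)^2=\sum_{i,j}|F_{ij}|_t^2,\qquad \Theta_x(t)=tf_x(t)^2 .
\]
Multiplying the $U_j$ by phases preserves solutions. In the next two proofs we
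therefore take $x=0$ and write $H,f,\Theta$.

\begin{lemma}\label{lem:weights}
The following estimates hold.
\begin{itemize}
\item[(i)] $\|R^{-1/2}U_j^{\pm1}R^{1/2}\|\le C$, and
$\|R^{-1/2}BR^{1/2}\|\le C\delta$ for $B\in\Rc$. The same bounds hold for left
and right multiplication by these matrices in the norm $|\cdot|_t$.
\item[(ii)] $|B|_t\le Cf$ for $B\in\Rc$, and $|Q|_t\le C\delta f$ for
$Q\in\Rc^2$.
\item[(iii)] $\alpha_i^{\pm1}(R)=R^{1/2}\big(1+O(\delta/\sqrt t)\big)R^{1/2}$.
\item[(iv)] $|[U_l^{\pm1},F_{ij}]|_t\le C\sqrt\delta\,f$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $\|R^{-1/2}\psi\|^2=\sum\|V_l\psi\|^2+t\|\psi\|^2$. So if
$\|B\|\le\beta$ and $\|[U_l,B]\|\le\beta\sqrt t$ for all $l$, then
$\|R^{-1/2}BR^{1/2}\|\le C\beta$, and likewise for $B^\dagger$. With
Lemma \ref{lem:grad} this proves (i).

By \eqref{eq:PF} and (i), $|P_{ij}-1|_t\le f+C\delta|P_{ij}-1|_t$. Every element
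of $\Rc$ is a combination of terms $w(P_{ij}-1)w'$ with words $w,w'$, and (ii)
follows.

Since $\|\alpha_i^{\pm1}(V_l)-V_l\|\le\delta$, the difference
$\alpha_i^{\pm1}(H)-H$ lies between $\pm C\delta t^{-1/2}(H+t)$. Inversion gives
(iii).

By (iii) and (i), the adjoint of $\nabla_l$ for the norm $|\cdot|_t$ is
$\nb_l+O(\sqrt\delta)$. Proposition \ref{prop:bochner} and (ii) then give
\[
 \sum_l|\nabla_lF_{ij}|_t^2\le C\delta f^2
 +C\sqrt\delta\,f\max_l|\nabla_lF_{ij}|_t .
\]
Hence $|\nabla_lF_{ij}|_t\le C\sqrt\delta f$, which implies (iv).
\end{proof}

\subsection{A monotonicity formula}

For a minimal surface in Euclidean space, the vector field $x/(|x|^2+t)^2$
shows that $t\int(|x|^2+t)^{-2}$ increases with $t$. The same vector field can
be used for matrices, all the way down to $t=\delta$.

\begin{proposition}\label{prop:mono}
For $\delta\le t\le1$ one has
$\Theta_x(\delta)\le C\big(\Theta_x(t)+\sqrt t\,E\big)$.
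\end{proposition}

\begin{proof}
Put $X_j=(U_j-U_j^{-1})/2\I$ and $\varepsilon=\sqrt{\delta/t}$. Since
$\sum X_j^2\le H$, we have $\|X_jR^{1/2}\|\le1$ and
$\|\widetilde X_j\|\le t^{-1/2}$. From $\nabla_iU_l=(P_{il}-1)U_l$,
\eqref{eq:PF} and Lemma \ref{lem:weights} we obtain
\begin{equation}\label{eq:chain}
 \nabla_iX_j=F_{ij}-\tfrac12V_j^\dagger F_{ij}V_j+\cdots,\qquad
 \nabla_iH=2\sum_lF_{il}X_l+\cdots,
\end{equation}
where the omitted terms are $O(\sqrt\delta f)$ in the norm $|\cdot|_t$. Both
left-hand sides are $O(f)$ in that norm, and
$|V_j^\dagger F_{ij}V_j|_t\le\|F_{ij}\|_2\le\sqrt E$.

Insert $A_j=RX_jR$ in \eqref{eq:first}, using
\[
 \nabla_iA_j=(\nabla_iR)X_jR+\alpha_i(R)(\nabla_iX_j)R
 +\alpha_i(R)\alpha_i(X_j)\nabla_iR,\qquad
 \nabla_iR=-\alpha_i(R)(\nabla_iH)R .
\]
Each of the resulting traces contains two factors that are $O(f)$ in the norm
$|\cdot|_t$. By Lemma \ref{lem:weights}(iii) and
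$\|R^{1/2}(\nabla_iX_j)R^{1/2}\|\le\delta/t$, replacing $\alpha_i(R)$ by $R$ and
$\alpha_i(X_j)$ by $X_j$ costs $O(\varepsilon^2f^2)$. The first and third terms
then become adjoint to each other, and \eqref{eq:chain} gives
\begin{equation}\label{eq:virial}
 f^2=4\re\sum_{i,j,l}\Tr\big(\Ft_{il}\,R^{-1/2}X_lRX_jR^{1/2}\,\Ft_{ij}\big)
 +O\big(\varepsilon f^2+f\sqrt E\big).
\end{equation}
Next, $[H,X_l]=\sum_r\big(V_r^\dagger[U_r,X_l]+[U_r^\dagger,X_l]V_r\big)$ shows
that
\[
 R^{-1/2}X_lR-R^{1/2}X_l=R^{1/2}[H,X_l]R=O(\varepsilon^2).
\]
Also $R^{1/2}[X_l,X_j]R^{1/2}=O(\varepsilon^2)$. So the middle factor in
\eqref{eq:virial} can be replaced by $B_jB_l^\dagger$, where $B_j=R^{1/2}X_j$.
Note that $\sum B_jB_j^\dagger\le1-tR$.

The dimension two now enters through the antisymmetry of $F$:
\[
 0\le\sum_{i,j,l}\|\Ft_{il}B_j+\Ft_{lj}B_i+\Ft_{ji}B_l\|_2^2
 =3\sum_{i,j,l}\|\Ft_{il}B_j\|_2^2
 -6\re\sum_{i,j,l}\Tr(\Ft_{il}B_jB_l^\dagger\Ft_{ij}).
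\]
Hence the main term of \eqref{eq:virial} is at most
$2f^2-2t\sum\Tr(\Ft_{ij}R\Ft_{ij})=f^2+\Theta'(t)$. It follows that
\[
 \Theta'\ge-C\big(\varepsilon f^2+f\sqrt E\big)
 \ge-C\big(\sqrt\delta\,t^{-3/2}+t^{-1/2}\big)\Theta-Ct^{-1/2}E .
\]
The coefficient of $\Theta$ has a bounded integral over $[\delta,1]$, so
Gronwall's inequality finishes the proof.
\end{proof}

\subsection{The operator norm bound}

It remains to find a point at which $\Theta_x(\delta)$ is large. Let
$L=\lfloor c_0\delta^{-1/2}\rfloor$ with a small constant $c_0$. Let $\rho(m)$
be the positive multiple of $\prod_j(L-|m_j|)_+$ with $\sum\rho(m)^2=1$, and put
\[
 M_x=\sum_{m\in\Zb^n}\rho(m)e^{-\I m\cdot x}U^m .
\]
We write $dx$ for the Haar measure of mass one.

\begin{lemma}\label{lem:local}
For every open set $\Omega\subset\Tb^n$,
\[
 \int_\Omega M_x^\dagger F_{ij}^2M_x\,dx\le C\delta^2\sup_{x\in\Omega}f_x(\delta).
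\]
\end{lemma}

\begin{proof}
Take $t=\delta$. By Lemma \ref{lem:weights}(i),
\[
 \|F_{ij}\psi\|^2=\langle R^{-1/2}F_{ij}\psi,\Ft_{ij}R^{-1/2}\psi\rangle
 \le C\delta f_x(\delta)\,\langle\psi,(H_x+\delta)\psi\rangle .
\]
The Fourier coefficients of $(U_l-e^{\I x_l})M_x$ are
$\rho(m)U_lU^m-\rho(m+e_l)U^{m+e_l}$. Here $\|U_lU^m-U^{m+e_l}\|\le CL\delta$ and
$\sum_m|\rho(m+e_l)-\rho(m)|^2\le CL^{-2}$. Parseval's formula gives
\[
 \int M_x^\dagger(H_x+\delta)M_x\,dx\le C(L^{-2}+L^2\delta^2+\delta)\le C\delta .
 \qedhere
\]
\end{proof}

\begin{theorem}\label{thm:bound}
There is a constant $C_n$ such that every solution, of any size $N$, satisfies
\[
 \|[U_i,U_j]\|\le C_n\,\frac{S(U)}N .
\]
\end{theorem}

\begin{proof}
Let $\delta=\max\|[U_i,U_j]\|>0$. If $\delta>\delta_0$, then
$E\ge\delta^2\ge\delta_0\delta$. Otherwise choose $i,j$ and a unit vector $\psi$
with $\|F_{ij}\psi\|\ge\delta/2$. For $c_0$ small, Lemma \ref{lem:grad} gives
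$\|F_{ij}U^m\psi\|\ge\delta/4$ whenever $\rho(m)\ne0$. Hence
\[
 \frac{\delta^2}{16}\le\sum_m\rho(m)^2\|F_{ij}U^m\psi\|^2
 =\int\|F_{ij}M_x\psi\|^2dx\le C\delta^2\sup_xf_x(\delta).
\]
So $\Theta_x(\delta)\ge c\delta$ for some $x$. Since $\Theta_x(1)\le2E$,
Proposition \ref{prop:mono} with $t=1$ gives $\delta\le CE$.
\end{proof}

\noindent This proves (II). The order is sharp: the clock and shift matrices,
with $P_{12}=e^{2\pi\I/N}$ and the other $U_j$ equal to $1$, are solutions with
$S\to4\pi^2$.

\begin{corollary}\label{cor:gap}
For $n\ge2$, the set of finite limits of critical values of $S$ as $N\to\infty$
is $\{0\}\cup[s_n,\infty)$, where $0<s_n\le4\pi^2$.
\end{corollary}

\begin{proof}
From $E\le n^2N\max\|[U_i,U_j]\|^2\le CNE^2$ we see that $S=0$ or $S\ge1/C$.
The set of limits is closed. Adding a commuting direct summand increases $N$
without changing $E$, so the set contains $[s,\infty)$ whenever it contains
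$s>0$.
\end{proof}

\noindent Direct sums thus contradict the letter of (I). The real question is
whether (I) holds for irreducible solutions, and we answer it in
Section \ref{sec:loops}.

\section{The limit surface}\label{sec:limit}

We now pass from monotonicity to a stationary varifold. This scheme is familiar
from the Allen--Cahn and abelian Higgs equations \cite{HT00,PS21}. We use two
theorems of Allard \cite{All72}, \cite[\S\S40, 42]{Sim83}. The weight $\mu$ of a
stationary $2$-varifold has a finite density
$\theta(x)=\lim_{r\to0}\mu(B_r(x))/\pi r^2$ at every point. If $\theta>0$ holds
$\mu$-almost everywhere, then the varifold is rectifiable.

\begin{theorem}\label{thm:limit}
Consider a sequence of solutions with $N\to\infty$ and $S\to S_\infty<\infty$.
Along a subsequence there is a measure $\mu$ on $\Tb^n$, of mass $S_\infty$,
such that
\[
 N\sum_{i<j}\Tr(F_{ij}^2U^m)\longrightarrow\int e^{\I m\cdot x}d\mu
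 \qquad(m\in\Zb^n).
\]
It has the form $\mu=\theta\,\mathcal H^2|_\Sigma$ with $\Sigma$ countably
$2$-rectifiable, and $\int\operatorname{div}_\Sigma\xi\,d\mu=0$ for every smooth
vector field $\xi$.
\end{theorem}

\begin{proof}
Constants may now depend on the sequence. By Theorem \ref{thm:bound} we can
take $\delta=C/N$, and the matrices $B_{ij}=NF_{ij}$ are bounded. Consider the
$C^*$-algebra generated by the sequences $U_j$ and $B_{ij}$, modulo sequences
tending to zero in norm. Along a subsequence, $N^{-1}\Tr$ converges to a trace
$\tau$ on it. The $U_j$ are central by Lemma \ref{lem:grad}. Define real
measures by
\[
 \int\varphi\,d\mu_{jl}=\sum_i\tau\big(B_{ij}B_{il}\varphi(U)\big),\qquad
 \mu=\tfrac12\sum_j\mu_{jj}.
\]
By \eqref{eq:PF}, the mass of $\mu$ is $S_\infty$.

For a unit vector $e\in\Rb^n$, antisymmetry gives
$\sum_i(\sum_jB_{ij}e_j)^2\le\frac12\sum_{i,j}B_{ij}^2$. So the symmetric matrix
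$(d\mu_{jl}/d\mu)$ lies between $0$ and $1$ and has trace $2$. It is therefore
an average of orthogonal projections of rank two. A measurable choice of these
averages defines a $2$-varifold with weight $\mu$. In the limit algebra,
$N\nabla_iU^m=\I\sum_lm_lB_{il}U^m$. The equations
$\sum_i\Tr(F_{ij}\nabla_iU^m)=0$ thus become
$\sum_l\int\partial_l\varphi\,d\mu_{jl}=0$, which says that the varifold is
stationary.

We must show that $\mu(K)=0$ for every compact set $K$ on which $\theta=0$. For
fixed $t$, and uniformly in $x$,
\[
 N\Theta_x(t)\longrightarrow
 2t\int\Big(\sum_j|e^{\I y_j}-e^{\I x_j}|^2+t\Big)^{-2}d\mu(y).
\]
For $x\in K$ the right-hand side tends to zero with $t$. Given
$\varepsilon>0$, Proposition \ref{prop:mono} and compactness therefore provide
an open set $\Omega\supset K$ on which $f_x(\delta)\le\varepsilon$ for all large
$N$. By Lemma \ref{lem:local}, the measures
$\mu_N=N\sum_{i<j}\Tr(F_{ij}^2M_xM_x^\dagger)\,dx$ satisfy
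$\mu_N(\Omega)\le CN^2\delta^2\varepsilon\le C\varepsilon$. They converge weakly
to $\mu$, because
\[
 \int e^{\I m\cdot x}M_xM_x^\dagger\,dx
 =\sum_{m'}\rho(m+m')\rho(m')\,U^{m+m'}(U^{m'})^\dagger=U^m+o(1)
\]
in norm. Hence $\mu(K)\le C\varepsilon$.
\end{proof}

\section{Loop solutions}\label{sec:loops}

The surface in Theorem \ref{thm:limit} need not be a union of immersed minimal
surfaces. To show this we take $n=3$. For larger $n$ one adds identity
matrices.

\subsection{Loops of blocks}

Fix $d=d_++d_-$, let $\sigma=\diag(1_{d_+},-1_{d_-})$, and let
$\mathcal G=U(d_+)\times U(d_-)$ be its centralizer. Following
\cite[Section 4]{ABHHS}, we take $N=Ld$ and
\begin{equation}\label{eq:loop}
 U_1=\begin{pmatrix}0&&&W_{L-1}\\W_0&0\\&\ddots&\ddots\\&&W_{L-2}&0\end{pmatrix},
 \qquad U_2=\diag(Y_r),\qquad U_3=\diag(Z_r),
\end{equation}
with $r\in\Zb/L\Zb$. We require $W_r,Y_r\in\mathcal G$ and
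$\sigma Z_r\sigma=Z_r^{-1}$. Let $\zeta=e^{2\pi\I/L}$ and
$D=\diag(\zeta^r1_d)$, and let $\sigma$ act on every block. These triples are
exactly the common fixed points of the isometries
\[
 U\mapsto D(\zeta^{-1}U_1,U_2,U_3)D^{-1},\qquad
 U\mapsto\sigma(U_1,U_2,U_3^{-1})\sigma .
\]
Both preserve $E$, so its gradient is tangent to their fixed set. A local
minimum of $E$ among the triples \eqref{eq:loop} is therefore a solution.

Let $\xi_r$ be the class of $(Y_r,Z_r)$ under conjugation by $\mathcal G$, and
let $\dist$ be the Hilbert--Schmidt distance between such classes. After
minimizing over the $W_r$,
\begin{equation}\label{eq:discrete}
 E=\sum_r\dist(\xi_r,\xi_{r+1})^2+\sum_r\|[Y_r,Z_r]\|_2^2 .
\end{equation}

A \emph{commuting} pair $(Y,Z)$ splits, together with $\sigma$, into pieces of
two kinds. There are one-dimensional pieces with $Z=\pm1$. There are also
two-dimensional pieces in which $\sigma=\diag(1,-1)$, $Y=e^{\I y}$ and $Z$ is
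the rotation by an angle $z\in(0,\pi)$. Put $\varphi(e^{\I z})=e^{\I|z|}$ for
$|z|\le\pi$, and let $\Lambda_\pm$ be the joint spectrum of $(Y,\varphi(Z))$ on
$\ker(\sigma\mp1)$. Then the class of $(Y,Z)$ amounts to two multisets
$\Lambda_\pm$ of $d_\pm$ points in the cylinder $\Tb\times[0,\pi]$ \emph{which
agree in its interior}. One may think of two species of particles, which can
leave the boundary only in pairs.

For two commuting pairs,
\begin{equation}\label{eq:HW}
 \dist(\xi,\xi')^2\ge\sum_\pm\ \min_{\phi:\Lambda_\pm\to\Lambda'_\pm}\
 \sum_{\lambda\in\Lambda_\pm}|\lambda-\phi(\lambda)|^2,
\end{equation}
where $\phi$ runs over bijections and distances are chordal. This is the
Hoffman--Wielandt argument. Expansion in eigenvectors shows that
$\|\varphi(Z)-\varphi(Z')\|_2\le\|Z-Z'\|_2$. On each eigenspace of $\sigma$, it
also expresses $\|Y-Y'\|_2^2+\|\varphi(Z)-\varphi(Z')\|_2^2$ as a doubly
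stochastic combination of the $|\lambda-\lambda'|^2$, and Birkhoff's theorem
applies.

\subsection{Folded tori}

Fix integers $0<p<q$ and put
\[
 a=\frac\pi{pq},\qquad v=\frac{q-p}{q+p}\,a,\qquad
 t_+=p^2,\qquad t_-=q^2,\qquad d_\pm=2(pq+t_\pm).
\]
Let $\gamma_\pm:\Rb/d_\pm\Zb\to\Tb\times[0,\pi]$ start at $(0,0)$ and run
through four straight arcs:
\[
\begin{array}{l|cccc}
 \text{velocity}&(v,a)&(v\pm a,0)&(v,-a)&(v\pm a,0)\\ \hline
 \text{duration}&pq&t_\pm&pq&t_\pm
\end{array}
\]
Put $w=pqv\in(0,\pi)$. Then $(v\pm a)t_\pm=\pm\pi-w$. So both are simple closed
curves with the vertices $(0,0)$, $(w,\pi)$, $(\pi,\pi)$, $(\pi+w,0)$, and they
share their two slanted arcs.

All durations are integers. The sets $\Lambda_\pm(t)=\gamma_\pm(t+\Zb)$
therefore consist of $d_\pm$ distinct points and agree in the interior. They
define a loop $\xi^0(t)$, $t\in\Rb/\Zb$, of classes of commuting pairs. A vertex
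is occupied only when $t=0$, so for $0\le t\le1$ the loop is represented by
matrices with a fixed splitting into pieces. Their squared speed is
\[
 e_0=4pq(v^2+a^2)+2p^2(v+a)^2+2q^2(v-a)^2=\frac{8\pi^2}{pq}.
\]
Let $\mathcal O$ be the compact set of loops obtained from $\xi^0$ by shifting
$t$ and $y$. The \emph{energy} of a continuous loop is the supremum of
$\sum\dist(\xi(t_m),\xi(t_{m+1}))^2/(t_{m+1}-t_m)$ over all partitions of
$[0,1]$.

\begin{lemma}\label{lem:calib}
There is $\varepsilon>0$ such that a continuous loop of commuting pairs within
uniform distance $\varepsilon$ of $\mathcal O$ has energy at least $e_0$, with
equality only if it belongs to $\mathcal O$.
\end{lemma}

\begin{proof}
We may assume that the loop has finite energy and is close to $\xi^0$. The
points of each $\Lambda_\pm(t)$ are uniformly separated. By \eqref{eq:HW}, the
loop is thus given by closed curves $\eta_\pm$ within $O(\varepsilon)$ of
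$\gamma_\pm$, and its energy is at least $\sum_\pm\int|\dot\eta_\pm|^2$.

On a slanted arc, $\gamma_+(t)=\gamma_-(t+m)$ for an integer $m$. Take the
maximal time interval around its midpoint on which $\eta_+$ stays in the
interior of the cylinder. There $\eta_+(t)$ belongs to $\eta_-(t+\Zb)$, so
$\eta_+(t)=\eta_-(t+m)$ by continuity. Beyond the ends of the arc,
$\gamma_+(t)$ and $\gamma_-(t+m)$ separate at speed $2a$. Hence the ends of the
interval lie within $O(\varepsilon)$ of those of the arc, and at these times
$\eta_+$ is on the same boundary circles as the corresponding vertices.

In this way both $\eta_+$ and $\eta_-$ are cut into four arcs. Each vertex is
displaced in $t$ and $y$ from that of $\gamma_\pm$, by the same amount for the
two curves. Let $u$ denote, on each arc, the velocity from the table. Then
\[
 \sum_\pm\int|\dot\eta_\pm|^2=\sum_\pm\int|\dot\eta_\pm-u|^2
 +\sum_\pm\int\big(2u\cdot\dot\eta_\pm-|u|^2\big).
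\]
The last sum is an affine function of the displacements. Its linear part
vanishes, because momentum and energy are conserved at each vertex:
\[
 (v+a)+(v-a)=2v,\qquad (v+a)^2+(v-a)^2=2(v^2+a^2).
\]
So it equals $e_0$. In the case of equality, $\dot\eta_\pm=u$. The slanted arcs
then have duration $pq$. If a pair of horizontal arcs is changed by $s$ in
duration, it is changed by both $(v+a)s$ and $(v-a)s$ in displacement, so $s=0$.
Thus all four vertices are displaced equally.
\end{proof}

We obtain solutions from this strict local minimum by the method of Kohn and
Sternberg \cite{KS89}.

\begin{proposition}\label{prop:folded}
For all large $L$ there are irreducible solutions of the form \eqref{eq:loop}
whose loops $(\xi_r)$ approach $\mathcal O$ uniformly, and for which
\[
 S\longrightarrow16\pi^2\,\frac{(p+q)^2}{pq}.
\]
\end{proposition}

\begin{proof}
Minimize $E$ over the compact set of triples \eqref{eq:loop} for which
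$\max_r\dist(\xi_r,\xi(r/L))\le\varepsilon$ for some $\xi\in\mathcal O$. The
choice $\xi_r=\xi^0(r/L)$ shows that $LE\le e_0$. By \eqref{eq:discrete},
\[
 \dist(\xi_r,\xi_s)^2\le e_0|r-s|/L,\qquad\|[Y_r,Z_r]\|_2^2\le e_0/L .
\]
So every sequence of minimizers has a subsequence converging uniformly to a
continuous loop of commuting pairs. By the Cauchy--Schwarz inequality, its
energy is at most $\liminf LE$. Lemma \ref{lem:calib} shows that it lies in
$\mathcal O$ and that $LE\to e_0$. For large $L$ the constraint is therefore
inactive, and the minimizers are solutions. Their action $S=dLE$ tends to
$de_0$, where $d=2(p+q)^2$.

Let $\mathcal N$ be the commutant of such a solution. It is a $*$-algebra,
invariant under conjugation by $D$ and by $\sigma$. Suppose that for infinitely
many $L$ it contains a non-trivial projection commuting with both. The solution
then splits into two triples of the form \eqref{eq:loop}, with smaller blocks
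and with $LE\le e_0$. By the same compactness, $\xi^0$ splits into two non-zero
continuous loops of commuting pairs. The points of $\Lambda_+(t)$ are permuted
cyclically after one period, so they all belong to one summand, and the same
holds for $\Lambda_-(t)$. These must be the same summand, since its two
multisets agree in the interior. This is a contradiction.

For large $L$, then, only scalars in $\mathcal N$ commute with $D$ and $\sigma$.
So every joint eigenvector $B\in\mathcal N$ of the two conjugations has
$B^\dagger B$ scalar, and we may take it unitary. It cannot anticommute with
$\sigma$, because $d_+\ne d_-$. If it does not commute with $D$, it shifts the
blocks by some $s\not\equiv0$, and $\xi_{r+s}=\xi_r$ for all $r$. A multiple of
$s$ lies in $[L/3,2L/3]$ modulo $L$. If this happened for infinitely many $L$,
then $\xi^0$ would have a period in $[1/3,2/3]$, whereas its vertices are
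occupied only at integer times. Hence $\mathcal N$ consists of scalars.
\end{proof}

\begin{theorem}\label{thm:loops}
For $n\ge3$, every number in $[64\pi^2,\infty)$ is the limit of $S$ along a
sequence of irreducible solutions with $N\to\infty$. In particular, {\rm(I)}
fails for irreducible solutions.
\end{theorem}

\begin{proof}
The limits in Proposition \ref{prop:folded} are dense in this half-line, and
the set of limits is closed. Statement (I) allows only countably many.
\end{proof}

\noindent For the solutions of Proposition \ref{prop:folded}, $\Tr U^m=0$ when
$0<|m_1|<L$. Their limiting eigenvalue distribution is therefore supported, up
to translation, on the product of a circle with the curves $\gamma_\pm$ and
their mirror images. This set consists of the two flat tori $z=0$ and $z=\pi$,
and of two further tori which are folded where they meet them.

\section{Solutions from the Berezin--Toeplitz quantization}\label{sec:BT}

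Let $x:\Sigma\to\Tb^n$ be an embedded, closed, connected, oriented minimal
surface of genus $g\ge2$. We assume that it is \emph{non-degenerate}: every
normal Jacobi field is the normal part of a constant vector. The Schwarz P
surface in $\Tb^3$ is an example \cite{Ros92,ES18}. As in Donaldson's
construction of balanced metrics \cite{Don01}, we first solve the equations to
all orders and then bound the inverse of the linearization.

Give $\Sigma$ its conformal structure, and let $\omega$ be the multiple of the
area form with $\int\omega=2\pi$. Let $\mathsf L$ be a hermitian line bundle
with a connection of curvature $-\I\omega$. For a real harmonic one-form
$\beta$, add $-\I\beta$ to the connection of $\mathsf L^k$. Let $\Pi=\Pi_\beta$
be the projection onto the holomorphic sections, which form a space of
dimension $N=k+1-g$ for large $k$. Put $T(f)=\Pi f\Pi$. We use the following
facts from \cite{BMS94} and \cite[Chapters 4 and 7]{MM07}.
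\begin{itemize}
\item[(T1)] $T(f)T(f')$ has the asymptotic expansion $T(f\star f')$ in operator
norm. Here $\star$ is a bidifferential star product in $\hbar=1/k$, with
$[f,f']_\star=\I\hbar\{f,f'\}+O(\hbar^2)$. Moreover
$\Tr T(f)\sim\frac k{2\pi}\int f\,(1+\hbar b_1+\cdots)\,\omega$.
\item[(T2)] $|\Pi(y,y')|\le C_Mk\,(1+\sqrt k\dist(y,y'))^{-M}$ for every $M$.
\item[(T3)] Up to $O(k^{-\infty})$, the projection $\Pi$ is a function of the
Dolbeault--Dirac operator that takes the value $1$ at $0$ and has arbitrarily
small fixed propagation. So its kernel near a point depends only on the bundle
near that point, and $\Pi s=s+O(k^{-\infty})\|s\|$ inside any disc on which $s$
is holomorphic.
\end{itemize}
By (T3), these statements are uniform in $\beta$, and $\star$ and the $b_m$ do
not depend on $\beta$. The derivatives of $\Pi_\beta$ in $\beta$ are bounded,
because the Dolbeault--Dirac operator has a spectral gap. By interpolation, the
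$O(k^{-\infty})$ estimates below may therefore be differentiated in $\beta$.

For a closed one-form $\beta$, locally equal to $dh$, put
$v_\beta=(\{x_j,h\})_j$. These are the divergence-free tangent fields of
$\Sigma$.

\subsection{Approximate solutions}

\begin{proposition}\label{prop:formal}
There are unitary matrices $U_j(\beta)=T(u_j)+O(k^{-\infty})$ with
$G_j=O(k^{-\infty})$. The symbols $u_j\sim e^{\I x_j}+\hbar u_{j1}+\cdots$ do
not depend on $\beta$.
\end{proposition}

\begin{proof}
Start with the $\star$-unitary polar part $u_j$ of $e^{\I x_j}$. The real formal
series $\hbar^{-2}G_j(u)$ is built from $\star$ and
$\hbar^{-1}[\ ,\ ]_\star$, and its leading term is
$-\sum_i\{x_i,\{x_i,x_j\}\}=0$. Suppose that it equals
$\hbar^mr_j+O(\hbar^{m+1})$ with $m\ge1$. Replacing $u_j$ by
$\exp_\star(\I\hbar^ma_j)\star u_j$ adds $\mathcal La$ to $r$. By \eqref{eq:L},
Hodge theory and non-degeneracy, we can solve $\mathcal La=-r$ provided that
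$r$ is orthogonal to the constants and to all $v_\beta$.

The first condition holds because the formal trace of $G_j$ is zero. For the
second, $\I\hbar^{-1}[h,\cdot\,]_\star$ is a globally defined $*$-derivation.
Its values have formal trace zero, as one sees with a partition of unity. So
the variation of the formal action along it vanishes. By \eqref{eq:first}, the
leading term of that variation is a non-zero multiple of
$\int r\cdot v_\beta\,\omega$.

We can thus remove all orders. Take a Borel sum of $u_j$, and let $U_j(\beta)$
be the unitary polar part of $T(u_j)$.
\end{proof}

From now on $\nabla_j$ refers to these matrices, and $|A|=N^{-1/2}\|A\|_2$. For
tuples, squared norms are summed. By (T2) and Schur's test,
$\|(1-\Pi)f\Pi\|\le Ck^{-1/2}\operatorname{Lip}f$, and therefore
$\|T(e^{\I m\cdot x})-U^m\|\le C|m|^2/k$. Since $\Sigma$ is embedded, every
smooth function on it extends to $\Tb^n$. Its Fourier series then gives
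\begin{equation}\label{eq:lip}
 |[T(f),A]|\le C_f\big(|\nabla A|+k^{-1}|A|\big).
\end{equation}
The map $T$ extends to $L^2(\Sigma)$, with $|T(a)|\le C\|a\|_{L^2}$ and
$|T(a)|^2\to\frac1{2\pi}\int|a|^2\omega$.

\subsection{Compactness}

The following form of Rellich's lemma excludes small eigenvalues of the
linearization that have no classical counterpart.

\begin{lemma}\label{lem:rellich}
Let $A=A_k$ be hermitian, with $|A|+k|\nabla A|\le C$. The form $\beta$ may
depend on $k$. Then, along a subsequence, $|A-T(a)|\to0$ for some
$a\in L^2(\Sigma)$.
\end{lemma}

\begin{proof}
Let $A(y,y')$ be the kernel of $A$, and put $a_k(y)=2\pi k^{-1}A(y,y)$. Then
$\Tr(AT(f))=\frac k{2\pi}\int a_kf\omega$, so $a_k$ is bounded in $L^2$. It
suffices to show that $a_k$ is bounded in $H^1$ and that
\begin{equation}\label{eq:noloss}
 2\pi k^{-1}\|A\|_2^2\le\int a_k^2\,\omega+o(1).
\end{equation}
Indeed, one then takes a strong $L^2$ limit $a$ of the $a_k$ and expands
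$|A-T(a)|^2$.

By \eqref{eq:lip}, $\|[T(f),A]\|_2^2\le C_f/k$. For the multiplication operator
$f$ this gives $\|[f,A]\|_2^2\le C_f/k+C_fk^{-1}\|A\|_2^2\le C_f$. Taking
$f=e^{\I x_j}$, we find
\begin{equation}\label{eq:tail}
 \iint_{\dist(y,y')>r/\sqrt k}|A(y,y')|^2\le Ck/r^2 .
\end{equation}

Fix $r\ge1$. Near a point $p$ choose a holomorphic coordinate $z$, an affine
function of one of finitely many fixed coordinates, with $z(p)=0$ and
$\omega=\I\,dz\wedge d\bar z$ at $p$. Choose a holomorphic frame in which the
$L^2$ density is $e^{-\phi}\,\I\,dz\wedge d\bar z$, with $\phi(0)=0$ and
$\partial\phi=k\bar z+O(k|z|^2+1)$. Let $\chi$ be a fixed cut-off function of the
chart, equal to $1$ near $p$. For a holomorphic section $s$, the section
$\partial(\chi s)-\chi s\,\partial\phi$ is orthogonal to all holomorphic ones.
So (T3) gives $T(\chi\partial\phi)s=\partial s$ and $T(\chi z)s=zs$ near $p$, up
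to $O(k^{-\infty})\|s\|$. By (T2), on the disc $D_p=\{|z|\le2r/\sqrt k\}$,
\[
 \|T(\chi\bar z)s-k^{-1}\partial s\|_{L^2(D_p)}^2+\|T(\chi z)s-zs\|_{L^2(D_p)}^2
 \le\frac{C_r}{k^2}\int\frac{|s|^2\,\omega}{(1+\sqrt k\dist(p,\cdot))^3}.
\]

Write $A(z,w)=\frac k{2\pi}e^{kz\bar w}b_p(z,\bar w)$, with $b_p$ holomorphic. On
$D_p\times D_p$ the kernel of $[T(\chi\bar z),A]$ is
\[
 (k^{-1}\partial_z-\bar w)A(z,w)=\tfrac1{2\pi}e^{kz\bar w}\partial_zb_p,
\]
up to the errors just estimated, applied in each variable. All exponential
weights are comparable to $1$ there. Integration over $p$ contributes a factor
$C_r/k$, and we obtain
\[
 \int_\Sigma\int_{D_p\times D_p}|\partial_zb_p|^2
 \le C_rk^{-1}\big(k^{-1}+k^{-2}\|A\|_2^2\big)\le C_rk^{-2}.
\]
The same holds for $\partial_{\bar w}b_p$, since $A$ is hermitian. Thus the mean
of $|db_p|^2$ over $D_p\times D_p$ has a bounded integral over $p$.

Now $a_k(p)=b_p(0,0)$ and $|da_k(p)|\le C(|db_p(0,0)|+|a_k(p)|)$. The mean value
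inequality therefore bounds $a_k$ in $H^1$. Together with Poincar\'e's
inequality, it also shows that the mean of $|b_p(0,\bar w)-a_k(p)|^2$ over $D_p$
has integral at most $C_r/k$. Since
$\int_{D_p}e^{-\phi}\,\I\,dw\wedge d\bar w\le(2\pi+o(1))/k$, we get
\[
 \frac{2\pi}k\iint_{\dist(p,y)\le r/\sqrt k}|A(p,y)|^2\le\int a_k^2\,\omega+o(1).
\]
Adding \eqref{eq:tail} and letting $r\to\infty$ proves \eqref{eq:noloss}.
\end{proof}

\subsection{Exact solutions}

Forms $\beta$ with periods in $2\pi\Zb$ act by gauge transformations, so our
Hilbert spaces form a bundle over the Jacobian torus of $\Sigma$. Let
$\mathcal Z$ be the product of $\Tb^n$ with the bundle of their orthonormal
bases modulo phases. It is a compact manifold. Writing the operators
$e^{\I c_j}U_j(\beta)$, $c\in\Tb^n$, in these bases defines a map
$\iota:\mathcal Z\to U(N)^n$. We describe tangent vectors to $U(N)^n$ by tuples
$A$, as in Proposition \ref{prop:var}, and we denote by $\mathcal K$ half the
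Hessian operator of $E$.

\begin{lemma}\label{lem:inverse}
For large $k$, the map $\iota$ is an immersion whose differential is bounded
below by a power of $1/k$. The compression of $\mathcal K$ to each of its normal
spaces has an inverse of norm at most $Ck^2$.
\end{lemma}

\begin{proof}
Let $\beta'$ be harmonic and equal to $dh$ on a disc, with $h$ a global smooth
function. For $f$ supported in that disc, (T3) gives
$\Pi_{\beta+s\beta'}f=e^{\I sh}\Pi_\beta e^{-\I sh}f+O(k^{-\infty})$. So the
covariant derivative of $T(f)$ in the direction $\beta'$ is
$\I[T(h),T(f)]+O(k^{-\infty})$. By a partition of unity, the image of $d\iota$
consists of the tuples
\begin{equation}\label{eq:tangent}
 c-k\nabla Y+T(v_{\beta'})+O(\|\beta'\|/k).
\end{equation}
Here $c\in\Rb^n$ moves the phases, the traceless hermitian matrix $kY$ moves the
basis, and $k\beta'$ moves $\beta$. Note that
$-k\nabla T(y)=T(v_{dy})+O(1/k)$ for smooth $y$.

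We claim that the norm of \eqref{eq:tangent} is at least a constant times
$|c|+|Y|+\|\beta'\|$. Otherwise, normalize this sum to $1$ and apply
Lemma \ref{lem:rellich} to $Y$. Testing against Toeplitz operators gives
$c+v_{dy+\beta'}=0$ in the sense of distributions, with $\int y\,\omega=0$ and
$(c,y,\beta')\ne0$. The constant field $c$ is then tangent to $\Sigma$, so it
vanishes because $g\ge2$. Hence $dy+\beta'=0$, which forces $\beta'=0$ and
$y=0$. This proves the claim and the first assertion.

Differentiating $G_j=O(k^{-\infty})$ along $\mathcal Z$ now shows that
$\mathcal K$ is $O(k^{-\infty})$ on tangent vectors. Since $\mathcal K$ is
symmetric, a failure of the second assertion would give normal vectors $A$ with
$|A|=1$ and $k^2|\mathcal KA|\to0$. Normality implies $\sum_j\nb_jA_j=0$, and
therefore
\[
 \sum_{i<j}\|\nabla_iA_j-\nabla_jA_i\|_2^2=\sum_{i,j}\|\nabla_iA_j\|_2^2
 -\sum_{i,j}\Tr\big(A_i\,[\alpha_j^{-1},\alpha_i]A_j\big).
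\]
The terms of the last sum, and the terms $\Tr(c_{ij}F_{ij})$ in
\eqref{eq:second}, are bounded by sums of products $\|A\|_2\|[B,A_l]\|_2$ with
$B\in\Rc$. For such $B$ we have $kB=T(f)+O(1/k)$ with $f$ smooth. So
\eqref{eq:lip} and \eqref{eq:second} yield
\[
 |\nabla A|^2\le C|\mathcal KA|+Ck^{-1}\big(|\nabla A|+k^{-1}\big).
\]
Thus $k|\nabla A|$ is bounded, and Lemma \ref{lem:rellich} gives a limit
$a\in L^2(\Sigma,\Rb^n)$ with $a\ne0$.

By (T1), $k^2\mathcal KT(a')=T(\mathcal La')+O(1/k)$ for smooth $a'$. Hence
$\mathcal La=0$ in the sense of distributions. By \eqref{eq:tangent}, $a$ is
orthogonal to the constants and to all smooth divergence-free tangent fields.
Formula \eqref{eq:L} now gives $a^\top=0$, and $a=c^\perp$ for a constant $c$.
Then $\int|a|^2\omega=\int a\cdot c\,\omega=0$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:exist}
Let $\Sigma\subset\Tb^n$ be a closed, connected, oriented, embedded and
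non-degenerate minimal surface of genus at least two. For every sufficiently
large $N$ there is an irreducible solution of size $N$ such that, for each
$m\in\Zb^n$,
\[
 S=\Big(\frac{\operatorname{Area}\Sigma}{2\pi}\Big)^2+O(1/N),\qquad
 \frac1N\Tr U^m=\frac1{\operatorname{Area}\Sigma}\int_\Sigma e^{\I m\cdot x}\,dA
 +O(1/N).
\]
\end{theorem}

\begin{proof}
For $z\in\mathcal Z$, consider the function $A\mapsto E(e^{\I A}\iota(z))$ on the
normal space at $z$. Its gradient at $0$ is $O(k^{-\infty})$, and the inverse of
its Hessian there is $O(k^2)$. Its higher derivatives are bounded by powers of
$k$, and so are the derivatives of the normal projections, by
Lemma \ref{lem:inverse}. The contraction principle gives a critical point
$A(z)$, unique in a ball of radius $k^{-M}$ for a large fixed $M$. It depends
smoothly on $z$, and both $A(z)$ and its derivative are $O(k^{-\infty})$.

The map $\iota'(z)=e^{\I A(z)}\iota(z)$ is therefore transversal to the normal
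slices. Choose $z$ at which $E\circ\iota'$ attains its maximum. At $\iota'(z)$
the differential of $E$ vanishes both along the slice and along the image of
$d\iota'$, so $\iota'(z)$ is a solution. It is $O(k^{-\infty})$-close to
$\iota(z)$. It is irreducible, because the bound $k|\nabla Y|\ge c|Y|$ for
traceless hermitian $Y$ survives such a perturbation. The two formulas follow
from (T1), since $kF_{ij}=-T(\{x_i,x_j\})+O(1/k)$ and
$J=\operatorname{Area}\Sigma/2\pi$.
\end{proof}

\noindent The second formula is exactly the criterion proposed in \cite{AHK19}
for a sequence of unitary matrices to approximate a surface.

\end{document}
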